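\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hs}{{\mathcal H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Neumann problems and cracks with bounded curvature]
{Stability of Neumann problems for cracks\\ with bounded curvature in dimension $N\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

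\begin{abstract}
We prove that Neumann problems with growth exponent $1<p<2$ are stable along every convergent sequence of cracks in $\R^N$ whose area and first variation are bounded. The same holds for the Laplacian if the second fundamental form is bounded in $L^q$, for some $q>1$, away from a set of zero capacity. Nothing is assumed on local charts, on the topology of the cracks, or on the way their sheets meet. The ranges of the exponents are sharp.
\end{abstract}

\maketitle

\section{Introduction}
\label{intr}

Let $\Om\subseteq\R^N$ be open, let $(K_n)$ be a sequence of cracks converging to a crack $K$, and let $u_n$ solve
\begin{equation}
\label{pb}
\left\{
\begin{array}{ll}
-\Delta_p u+|u|^{p-2}u=f & \text{in }\Om\setminus K_n,\\
\frac{\partial u}{\partial\nu}=0 & \text{on }\partial(\Om\setminus K_n),
\end{array}
\right.
\end{equation}
with $f\in L^{p'}(\Om)$. These problems are called stable if $(u_n,\nabla u_n)$ converges strongly in $L^p$ to $(u,\nabla u)$, where $u$ solves the problem with crack $K$. Stability follows from the Mosco convergence of $W^{1,p}(\Om\setminus K_n)$ to $W^{1,p}(\Om\setminus K)$.

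In the plane, Chambolle and Doveri \cite{CD} proved stability for $p=2$ when the length and the number of components of $K_n$ are bounded. Bucur and Varchon \cite{BV} replaced the length bound by the convergence of the areas of $\Om\setminus K_n$, and Dal Maso, Ebobisse and Ponsiglione \cite{DEP} treated $1<p\le2$. The hypotheses of \cite{CD} define a compact class, are preserved by finite unions, and are bounds of the kind that an energy can supply. This is what makes them useful in shape optimization and in fracture mechanics \cite{DT}.

For $N\ge3$ connectedness does not help. A connected crack may be a sieve, and then a transmission condition appears in the limit \cite{Mu,Co,DFZ}. Giacomini \cite{G} proved stability for $1<p\le2$ when $K_n$ is locally a single uniformly Lipschitz sheet satisfying a cone condition. Menegatti and Rondi \cite{MR} and Fornoni and Rondi \cite{FR} allowed boundedly many Lipschitz sheets, which meet along sets of codimension two and are kept apart elsewhere by a prescribed modulus. To our knowledge, \cite{FR} is the most general result for cracks in dimension $N\ge3$. All these theorems require charts of a fixed size. The $\sigma^p$-convergence of \cite{DFT} needs only an area bound, but it does not imply stability.

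In this paper we show that integral bounds are enough. We regard a crack as a varifold, as in the fracture model of \cite{GMMM}, and we replace the number of components by the total first variation. For a piecewise smooth crack, this quantity is controlled by the integral of the mean curvature, the measure of the crack front, and the measure of the creases weighted by their angles. For a union of arcs in the plane, it controls the number of components. Cracks with bounded area and first variation form Allard's compact class \cite{Al}. The main results are the following.
\begin{itemize}
\item[(A)] If $1<p<2$, problems \eqref{pb} are stable along every convergent sequence in Allard's class (Theorem \ref{thA}).
\item[(B)] They are stable for $p=2$ if, in addition, the second fundamental forms are locally bounded in $L^q$, for some $q>1$, outside a compact set of zero capacity (Theorem \ref{thB}).
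\end{itemize}
The cracks may have unbounded genus and arbitrarily many sheets. The sheets may cross, touch, or collapse onto each other, and the limit crack need not be regular.

In $\R^3$, (B) is a counterpart of the theorem of Chambolle and Doveri for the Laplacian: it suffices to bound the area, the integral of $|A|^q$, and the length and number of components of the crack \emph{front} (Corollary \ref{cor3}). We also obtain optimal cracks for arbitrary continuous cost functionals (Corollary \ref{coropt}). Statement (A) is false for $p=2$. Statement (B) is false for $p>2$, for $q=1$, and for the mean curvature in place of the second fundamental form.

Without charts one cannot reflect functions across the crack, so functions jumping on $K_n$ must be produced in another way. We use the gradient $g_n$ of the Newtonian potential of the area measure of $K_n$. It jumps exactly on $K_n$, by the normal vector times the multiplicity. A quadratic identity shows that the first variation controls the derivative of $g_n$ off the crack, and also the angles between nearby sheets. We then prove that every admissible function for $K$ is approximated by functions $F(x,g(x))$, and these are limits of $F(x,g_n(x))$.

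The identity comes from the classical formula $\int|D^2\psi|^2=\int|\Delta\psi|^2$, used in the spirit of compensated integrability for tensors with controlled divergence \cite{Se}. The removal of exceptional sets of small capacity follows \cite{G}.

Section \ref{prel} fixes the notation. Section \ref{aux} contains the identity and the approximation result. The stability theorems are proved in Section \ref{main}, and Section \ref{exam} gives the examples of non-stability.

\section{Notation and preliminaries}
\label{prel}

Throughout, $N\ge3$, $m:=N-1$, and $B_r(x)$ is the closed ball. The set $\Om$ is either $\R^N$ or a bounded open set of class $C^2$.

\medskip\noindent
{\it Cracks.}
A \emph{crack} is a pair $V=(K,\theta)$, where $K\subset\R^N$ is a bounded, Borel, countably $\hs^m$-rectifiable set and $\theta\ge1$ is $\hs^m$-integrable on $K$. Let $\nu$ be a unit normal to $K$, and set
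$$
\mu:=\theta\,\hs^m\res K,\qquad P:=I-\nu\otimes\nu,\qquad h:=\Div(P\mu).
$$
Thus $-h$ is the first variation of the varifold $V$. We put
$$
\F(V):=\mu(\R^N)+|h|(\R^N),
$$
with $\F(V)=+\infty$ if $h$ is not a measure. We write $V_n\to V$ if $\int\varphi(x,P_n)\,d\mu_n\to\int\varphi(x,P)\,d\mu$ for all $\varphi\in C_c$.

We use two facts from \cite{Al}; see also \cite[\S17, \S40, \S42]{Si}. First, if the sets $K_n$ lie in a fixed ball and $\F(V_n)$ is bounded, then a subsequence converges to a crack $V$, and $\F(V)\le\liminf\F(V_n)$. Second, for every $x$ the monotonicity formula
\begin{equation}
\label{mono}
\frac{d}{dt}\,\frac{\mu(B_t(x))}{t^m}\ge-\frac{|h|(B_t(x))}{t^m}
\end{equation}
holds in the sense of distributions.

Let $\mathbf c$ be the distribution whose components are $h$ and $\Div(\nu_i\nu_jP\mu)$, $1\le i,j\le N$. If, in an open set $O$, $\mathbf c$ is a measure with $|\mathbf c|=a\mu$, we put
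$$
\A_q(V,O):=\int_O a^q\,d\mu .
$$
Otherwise $\A_q(V,O):=+\infty$. For a $C^2$ hypersurface without boundary in $O$, the divergence theorem gives $a\le C|A|$, where $A$ is the second fundamental form. The same bound holds, by definition, for the curvature varifolds of \cite{Hu,Ma}. For $q>1$ the functional $\A_q(\cdot,O)$ is lower semicontinuous \cite[Theorem 2.34]{AFP}. Both $\F$ and $\A_q$ are subadditive when two cracks are superposed and their multiplicities are added.

\medskip\noindent
{\it Sobolev spaces.}
Let $1<p<\infty$ and $\hs^m(K)<\infty$. We denote by $W^{1,p}(\Om\setminus K)$ the space of all $u\in L^p(\Om)$ whose truncations belong to $SBV_{\rm loc}(\Om)$ and jump only on $K$, up to $\hs^m$-null sets, and whose approximate gradient $\nabla u$ is in $L^p$. For closed $K$ this is the usual Sobolev space \cite[Proposition 4.4]{AFP}. We identify $u$ with $(u,\nabla u)\in L^p(\Om;\R^{N+1})$, and we write $\|u\|$ for the norm of this pair.

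Ambrosio's theorem \cite[Theorems 4.7, 4.8, 4.36]{AFP} reads as follows. Suppose that $u_n\in W^{1,p}(\Om\setminus K_n)$ and that $\|u_n\|+\hs^m(K_n)$ is bounded. Then, along a subsequence, $u_n\to u$ a.e.\ and $(u_n,\nabla u_n)\rightharpoonup(u,\nabla u)$ in $L^p$. The truncations of $u$ are in $SBV_{\rm loc}$, and
\begin{equation}
\label{amb}
\hs^m(J_u\cap O)\le\liminf_n\hs^m(K_n\cap O)\qquad\text{for every open }O\subseteq\Om .
\end{equation}
In particular $W^{1,p}(\Om\setminus K)$ is closed.

\medskip\noindent
{\it Mosco convergence.}
Closed subspaces $Y_n$ of $L^p(\Om;\R^{N+1})$ converge to $Y$ in the sense of Mosco if two conditions hold:
\begin{itemize}
\item[(M1)] every weak limit of a sequence $u_k\in Y_{n_k}$, $n_k\to\infty$, belongs to $Y$;
\item[(M2)] $\dist(u,Y_n)\to0$ for every $u\in Y$.
\end{itemize}
The set of all $u$ with $\dist(u,Y_n)\to0$ is a closed subspace, so it is also weakly closed.

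\section{Some auxiliary results}
\label{aux}

Let $V$ be a crack and let $\eta:\R^N\to[0,1]$ be a Borel \emph{weight}. We set
$$
\tmu:=\eta\mu,\qquad\lambda:=(1-\eta)\mu,\qquad T:=\nu\otimes\nu\,\tmu,\qquad\tilde h:=\Div(P\tmu).
$$
Let $\psi$ be the Newtonian potential with $\Delta\psi=\tmu$, and define
$$
g:=\nabla\psi,\qquad E:=D^2\psi-T .
$$
A priori $E$ is only a distribution. It satisfies $\Div E=\nabla\tmu-\Div T=\tilde h$. If $E\in L^1_{\rm loc}$, then
\begin{equation}
\label{Dg}
Dg=E\,dx+\eta\theta\,\nu\otimes\nu\,\hs^m\res K .
\end{equation}
In that case $g\in SBV_{\rm loc}(\R^N;\R^N)$, it jumps only on $K$, and its jump in the direction $\nu$ is $\eta\theta\nu$.

Fix a smooth radial mollifier $\rho\ge0$, supported in $B_1$ and positive on $B_{1/2}$. In this section a subscript $s$ on a distribution denotes convolution with $\rho_s=s^{-N}\rho(\cdot/s)$. Put
$$
Q_s(x):=\tmu_s(x)^2-|T_s(x)|^2
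=\iint\rho_s(x-y)\rho_s(x-z)\,|\nu(y)\wedge\nu(z)|^2\,d\tmu(y)\,d\tmu(z).
$$
This function is nonnegative, and it measures how far the sheets near $x$ are from being parallel.

\begin{lemma}
\label{iden}
For every $s>0$,
\begin{equation}
\label{id}
\int|E_s|^2\,dx+\int Q_s\,dx=-2\int g_s\cdot\tilde h_s\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We have $T_s=D^2\psi_s-E_s$ and $\int|D^2\psi_s|^2=\int\tmu_s^2$. Hence
$$
\int|T_s|^2=\int\tmu_s^2-2\int D^2\psi_s:E_s+\int|E_s|^2 .
$$
Now integrate the middle term by parts and use $\Div E_s=\tilde h_s$. There is no contribution from infinity, because $g_s=O(|x|^{1-N})$ and $E_s=O(|x|^{-N})$.
\end{proof}

Since $T\ge0$, the potential $\psi$ is convex up to an error controlled by $E$. We need this in the following form.

\begin{lemma}
\label{conv}
Let $E\in L^1_{\rm loc}$ and put $I(x):=\int_{B_3}|E(x+y)|\,|y|^{1-N}dy$. For every Borel set $S\subseteq B_2$ and every Lebesgue point $x$ of $g$,
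\begin{equation}
\label{mon}
\int_S\big(g(x+y)-g(x)\big)\cdot\frac y{|y|}\,dy\ge-CI(x).
\end{equation}
Moreover $|g_s|\le C\mu(\R^N)+CI$ everywhere, for $0<s\le1$. Here $C=C(N)$.
\end{lemma}

\begin{proof}
Since $Dg_s=T_s+E_s$ and $T_s\ge0$, for every unit vector $e$ and every $t>0$ we have
$$
(g_s(x+te)-g_s(x))\cdot e\ge-\int_0^t|E_s(x+\tau e)|\,d\tau .
$$
Integrate in polar coordinates and use $\rho_s*|\cdot|^{1-N}\le C|\cdot|^{1-N}$. This gives \eqref{mon} with $g_s$ in place of $g$, at every $x$. Letting $s\to0$ proves \eqref{mon}. For the last claim, take $S=\{y\in B_2:y\cdot g_s(x)>0\}$ and note that $\int_{B_2(x)}|g_s|\le C\mu(\R^N)$.
\end{proof}

The next lemma turns a slowly diverging $L^2$ bound into a decaying $L^p$ bound.

\begin{lemma}
\label{interp}
Let $\F(V)\le C_0$, $1<p<2$, $\alpha:=\frac1p-\frac12$ and $0<s\le1$. Suppose that
$$
|f(x)|\le Ls^{-N}\mu(B_{2s}(x))\quad\text{for all }x,\qquad\|f\|_2\le Ls^{-\alpha/2}.
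$$
Then $\|f\|_p\le CLs^{\alpha/2}$, with $C=C(N,p,C_0)$.
\end{lemma}

\begin{proof}
Let $Z:=\{x:\mu(B_s(x))\ge\frac13\omega_ms^m\}$, where $\omega_m$ is the volume of the unit ball of $\R^m$. Let $Z'$ be the closed $2s$-neighborhood of $Z$. A packing argument gives $|Z'|\le Cs$. By H\"older's inequality, $\|f\|_{L^p(Z')}\le CLs^{\alpha/2}$.

At $\mu$-a.e.\ $x$ the density of $\mu$ is at least $1$. If such a point satisfies $s|h|(B_t(x))\le\mu(B_t(x))$ for all $t\le s$, then $e^{t/s}t^{-m}\mu(B_t(x))$ is nondecreasing on $(0,s]$ by \eqref{mono}, and so $x\in Z$. Hence $\mu$-a.e.\ point outside $Z$ is the center of a ball $B$ with $\mu(B)<s|h|(B)$. Besicovitch's covering theorem gives $\mu(\R^N\setminus Z)\le Cs$, and therefore $\|f\|_{L^1(\R^N\setminus Z')}\le CLs$. We conclude by using $\|f\|_p\le\|f\|_1^{2\alpha}\|f\|_2^{1-2\alpha}$ on $\R^N\setminus Z'$.
\end{proof}

Let $\mathcal C$ be the class of functions $F\in C^1(\R^N\times\R^N)$ such that $F$ and $\nabla F$ are bounded and $F(x,b)=0$ for $x$ outside a compact set. If $E\in L^p$ and $F\in\mathcal C$, the chain rule in $BV$ gives $F(\cdot,g)\in W^{1,p}(\R^N\setminus K)$ and
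\begin{equation}
\label{chain}
\nabla[F(\cdot,g)]=\nabla_xF(\cdot,g)+E\,\nabla_bF(\cdot,g).
\end{equation}
We now show that these functions approximate the admissible ones.

\begin{proposition}
\label{dens}
Let $1<p\le2$, and assume that $E\in L^p$ and $\limsup_{s\to0}\|Q_s^{1/2}\|_p<\infty$. Let $u\in W^{1,p}(\R^N\setminus K)$ be bounded with compact support, and assume that
\begin{equation}
\label{lam}
\lambda\big(\{\dist(\cdot,\supp u)<s\}\big)=O(s)\qquad\text{as }s\to0 .
\end{equation}
Then $u$ is a weak limit in $W^{1,p}(\R^N\setminus K)$ of functions $F(\cdot,g)$ with $F\in\mathcal C$.
\end{proposition}

\begin{proof}
We may assume $|u|\le1$. The idea is to average $u$, at scale $s$, over each region in which $g$ is nearly constant, and to discard the regions that are too thin.

\smallskip\noindent
{\it Step 1: the approximating functions.}
Take an even function $\bar k\in C_c^\infty(-1,1)$ with $\bar k\ge0$ and $\bar k=1$ on $[-\frac12,\frac12]$. There is a smooth radial function $k$, supported in $B_1$, such that
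\begin{equation}
\label{marg}
\int_{\{y\cdot e=t\}}k\,d\hs^m=\bar k(t)\qquad\text{for all }t\in\R\text{ and }|e|=1 .
\end{equation}
Indeed, write $k(y)=k_0(|y|^2)$ and $\bar k(t)=k_1(t^2)$. Then \eqref{marg} reads $c_N\mathcal I^{m/2}k_0=k_1$, where $\mathcal I^a\varphi(\tau)=\Gamma(a)^{-1}\int_\tau^\infty(t-\tau)^{a-1}\varphi(t)\,dt$. It is solved by $k_0=c_N^{-1}(-1)^m\mathcal I^{m/2}k_1^{(m)}$. The kernel $k$ may change sign.

Take a smooth function $\zeta$ supported in $B_{1/8}$, with $\zeta(0)=1$. Take also a smooth function $\omega:\R\to[0,1]$ with $\omega=0$ on $(-\infty,\frac1{16}]$ and $\omega=1$ on $[\frac18,\infty)$. With $k^s:=s^{-N}k(\cdot/s)$, define
\begin{align*}
L(x,b)&:=\int k^s(x-y)\,\zeta(g(y)-b)\,dy,\\
W(x,b)&:=\frac{\omega(L(x,b))}{L(x,b)^2}\int k^s(x-y)\,\zeta(g(y)-b)\,u(y)\,dy,\\
F^s(x,b)&:=\int k^s(x-y)\,\zeta(g(y)-b)\,W(x,g(y))\,dy .
\end{align*}
Then $F^s\in\mathcal C$, and $F^s(x,\cdot)=0$ when $\dist(x,\supp u)>s$. Moreover
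\begin{equation}
\label{triv}
|F^s|+|\nabla_bF^s|+s|\nabla_xF^s|\le C .
\end{equation}

The construction commutes with translations and dilations. For $s=1$, the functions $W(0,b)$ and $\nabla_xW(0,b)$ are bounded, and they are Lipschitz in $b$ and in $(g,u)\in L^1(B_1)$, on the set $|u|\le1$. Consequently
\begin{equation}
\label{lip}
F^1(0,b)\text{ and }\nabla_xF^1(0,b)\text{ are Lipschitz functions of }(g,u)\in L^1(B_1),
\end{equation}
uniformly in $b$.

We say that a pair $(\bar g,\bar u)$ is \emph{layered} in the direction $e$ if it takes constant values $(b_j,u_j)$ on finitely many consecutive slabs $\{y\cdot e\in I_j\}$, where the intervals $I_j$ partition $(-2,2)$ and $b_{j+1}-b_j=\gamma_je$ with $\gamma_j\ge\frac12$. For such a pair, \eqref{marg} shows that the corresponding function is
\begin{equation}
\label{lay}
\bar F^1(x,b)=\sum_j\zeta(b_j-b)\,u_j\,\omega(L_j(x)),\qquad L_j(x):=\int_{I_j}\bar k(t-x\cdot e)\,dt,
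\end{equation}
for $|x|<1$. If there is only one layer, then $\bar F^1(0,b_1)=u_1$. By \eqref{lip}, it follows that $F^s(x,g(x))\to u(x)$ at every Lebesgue point of $(g,u)$.

\smallskip\noindent
{\it Step 2: comparison with a layered pair.}
Let $s=1$, let $0$ be a Lebesgue point of $g$, and let $e$ be a unit vector. Put
$$
\beta:=I(0)+\int_{B_3}|\nabla u|\,dy+\int_{B_3}|\nu\wedge e|\,d\tmu+\lambda(B_3).
$$
We claim that
\begin{equation}
\label{key}
|\nabla_xF^1(0,g(0))|\le C\min\{1,\beta\}.
\end{equation}
By \eqref{triv} we may assume that $\beta$ is smaller than a dimensional constant.

Write $y=(y',t)$ with $t=y\cdot e$. Let $D:=\{|y'|<2\}$ and $Z:=D\times(-2,2)\subset B_3$, and put $w:=(g,u)$. By \eqref{Dg}, and because $\hs^m\res J_u\le\mu=\tmu+\lambda$, the derivatives of $w$ orthogonal to $e$ have total variation at most $C\beta$ in $Z$. The Poincar\'e inequality in $D$ therefore gives
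$$
\int_D\int_Z|w(y',t)-w(z',t)|\,dy'dt\,dz'\le C\beta .
$$
Put $f:=\eta\theta|\nu\wedge e|+(1-\eta)\theta$ on $K$, and $K_{z'}:=\{t\in(-2,2):(z',t)\in K\}$. The area formula gives $\int_D\sum_{t\in K_{z'}}f(z',t)\,dz'\le\beta$. Hence we can choose $z'\in D$ such that $K_{z'}$ is finite, the slicing theorem \cite[Theorem 3.108]{AFP} applies to $w(z',\cdot)$, and
\begin{multline}
\label{line}
\int_Z|w(y',t)-w(z',t)|\,dy'dt+\int_{-2}^2(|E|+|\nabla u|)(z',t)\,dt\\
+\sum_{t\in K_{z'}}f(z',t)\le C\beta\le\frac12 .
\end{multline}

The function $w(z',\cdot)$ jumps only on $K_{z'}$. At each point of $K_{z'}$ the jump of $g(z',\cdot)$ is $\eta\theta\nu$, where $\nu$ is oriented so that $\nu\cdot e>0$. Its component orthogonal to $e$ has modulus at most $f$. Its component along $e$ is at least $\theta-f\ge\frac12$.

Let $I_j$ be the intervals determined by $K_{z'}$. Define $\bar g$ from $g(z',\cdot)$ by keeping the initial value and the $e$-components of the jumps. Let $u_j$ be any value of $u(z',\cdot)$ on $I_j$. Then $(\bar g,\bar u)$ is layered, and \eqref{line} gives
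\begin{equation}
\label{close}
\int_Z|g-\bar g|+|u-\bar u|\,dy\le C\beta .
\end{equation}

We next locate $g(0)$ among the values $b_j$. Apply \eqref{mon} to $S=\{|y'|<\frac14,\ 0<t<\frac14\}$, and use \eqref{close}. Since $S$ is invariant under rotations about $e$, we obtain
$$
\int_S\big(\bar g(t)-g(0)\big)\cdot e\;\frac t{|y|}\,dy\ge-C\beta .
$$
The function $\bar g\cdot e$ is nondecreasing. Hence $g(0)\cdot e\le\bar g(\frac14-)\cdot e+C\beta$. In the same way, $g(0)\cdot e\ge\bar g(-\frac14+)\cdot e-C\beta$. The jumps of $\bar g\cdot e$ are at least $\frac12$ and $\beta$ is small. Therefore $\zeta(b_j-g(0))\ne0$ only if $I_j$ meets $[-\frac14,\frac14]$.

For such an index $j$ there are two cases. If $L_j(0)>\frac18$, then $\omega(L_j)=1$ near $x=0$. If $L_j(0)\le\frac18$, then $I_j\subseteq[-\frac38,\frac38]$, and so $L_j=|I_j|$ near $x=0$. In both cases $\omega(L_j)$ is constant near $0$. By \eqref{lay}, $\nabla_x\bar F^1(0,g(0))=0$. Now \eqref{key} follows from \eqref{lip} and \eqref{close}.

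\smallskip\noindent
{\it Step 3: conclusion.}
Average over the choices $e=\nu(z)$, $z\in B_3$, with respect to $\tmu$. The Cauchy--Schwarz inequality gives
$$
\min_{|e|=1}\int_{B_3}|\nu\wedge e|\,d\tmu\le\Big(\iint_{B_3\times B_3}|\nu(y)\wedge\nu(z)|^2\,d\tmu\,d\tmu\Big)^{1/2}\le C\,Q_6(0)^{1/2}.
$$
Let $\mathrm M$ be the Hardy--Littlewood maximal operator. Rescaling \eqref{key}, we find for a.e.\ $x$
$$
|\nabla_xF^s(x,g(x))|\le C\big(\mathrm M|E|+\mathrm M|\nabla u|+Q_{6s}^{1/2}\big)(x)+\frac Cs\min\Big\{1,\frac{\lambda(B_{3s}(x))}{s^m}\Big\}.
$$
The left side vanishes unless $\dist(x,\supp u)\le s$. On the set where $\dist(x,\supp u)\le s$, the integral of the $p$-th power of the last term is at most
$$
Cs^{1-p}\,\lambda\big(\{\dist(\cdot,\supp u)<5s\}\big)\le Cs^{2-p}\le C .
$$
By \eqref{chain} and \eqref{triv}, the functions $F^s(\cdot,g)$ are bounded in $W^{1,p}(\R^N\setminus K)$ as $s\to0$. They converge a.e.\ to $u$, so by Ambrosio's theorem they converge weakly to $u$.
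\end{proof}

\section{The main result}
\label{main}

In the two theorems below, $V_n=(K_n,\theta_n)$ are cracks contained in a fixed ball, and
\begin{equation}
\label{hyp}
\F(V_n)\le C_0,\qquad V_n\to V=(K,\theta).
\end{equation}
The convergence is automatic along a subsequence. The cracks may meet $\partial\Om$.

\begin{theorem}
\label{thA}
Assume \eqref{hyp} and let $1<p<2$. Then $W^{1,p}(\Om\setminus K_n)$ converges to $W^{1,p}(\Om\setminus K)$ in the sense of Mosco.
\end{theorem}

\begin{theorem}
\label{thB}
Assume \eqref{hyp}. Let $q>1$, and let $\Gamma$ be a compact set of zero $H^1$-capacity such that
$$
\limsup_n\A_q(V_n,O)<\infty\qquad\text{for every open }O\Subset\R^N\setminus\Gamma .
$$
Then $H^1(\Om\setminus K_n)$ converges to $H^1(\Om\setminus K)$ in the sense of Mosco.
\end{theorem}

We prove the two theorems together, referring to them as the cases $p<2$ and $p=2$. The first step is to construct weights which remove the places where the curvature concentrates.

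Fix the following data.
\begin{itemize}
\item If $p<2$, put $\alpha:=\frac1p-\frac12$, $\chi\equiv1$, $d:=1$ and $\mm_n:=|h_n|$.
\item If $p=2$, take $0<\alpha<\min\{1,q-1\}$ and $\chi\in C_c^\infty(\R^N\setminus\Gamma;[0,1])$. Take $d\in(0,1]$ and an open set $O\Subset\R^N\setminus\Gamma$ which contains $B_d(x)$ for every $x\in\supp\chi$. Put $\mm_n:=(1+a_n^q)\mu_n\res O$.
\end{itemize}
After discarding finitely many $n$, we have $\mm_n(\R^N)\le C_1$. Put $\kappa:=N-2-\alpha>0$, and let $\Lambda\ge1$ be so large that $(C_1/\Lambda)^{1/\kappa}\le d/4$. In the next three lemmas the constants may depend on these data and on $\Lambda$, but not on $n$.

For $x\in\supp\chi$ define
$$
r_n(x):=\sup\big(\{0\}\cup\{r>0:\mm_n(B_r(x))>\Lambda r^\kappa\}\big)\le d/4 .
$$
Apply Vitali's covering lemma to the balls $B_{r_n(x)}(x)$ with $r_n(x)>0$. We obtain disjoint balls $B_{r_{n,i}}(x_{n,i})$, with $r_{n,i}=r_n(x_{n,i})$, such that the balls $B_{3r_{n,i}}(x_{n,i})$ cover $\{r_n>0\}$ and
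\begin{equation}
\label{vit}
\Lambda r_{n,i}^\kappa\le\mm_n(B_{r_{n,i}}(x_{n,i})),\qquad\text{so that}\qquad\sum_ir_{n,i}^\kappa\le\frac{C_1}\Lambda .
\end{equation}
Let $\phi:\R\to[0,1]$ be smooth, with $\phi=0$ on $(-\infty,3]$ and $\phi=1$ on $[4,\infty)$. Define
$$
\eta_n(x):=\chi(x)\prod_i\phi\Big(\frac{|x-x_{n,i}|}{r_{n,i}}\Big),\qquad G_n:=\{\eta_n>0\}.
$$
Note that $r_n=0$ on $G_n$.

\begin{lemma}
\label{growth}
Let $x\in\supp\chi$, $t>0$ and $r_n(x)\le t\le d$. Then $\mu_n(B_t(x))\le Ct^{m-\alpha}$. If $p=2$, then $\mu_n(B_t(x))\le Ct^m$.
\end{lemma}

\begin{proof}
We have $\mm_n(B_\tau(x))\le\Lambda\tau^\kappa$ for all $\tau\ge t$. If $p<2$, \eqref{mono} gives
$$
t^{-m}\mu_n(B_t(x))\le C_0+\Lambda\int_t^1\tau^{-1-\alpha}\,d\tau\le Ct^{-\alpha}.
$$
If $p=2$, put $S:=\sup_{t\le\tau\le d}\tau^{-m}\mu_n(B_\tau(x))$. H\"older's inequality gives
$$
|h_n|(B_\tau(x))\le(\Lambda\tau^\kappa)^{1/q}(S\tau^m)^{1-1/q}\qquad\text{for }t\le\tau\le d .
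$$
By \eqref{mono},
$$
S\le C_0d^{-m}+\Lambda^{1/q}S^{1-1/q}\int_0^d\tau^{-(1+\alpha)/q}\,d\tau .
$$
The integral is finite because $1+\alpha<q$. Hence $S\le C$.
\end{proof}

In both cases we obtain
\begin{equation}
\label{balls}
\mu_n(B_{4r_{n,i}}(x_{n,i}))\le Cr_{n,i}^{\kappa+1}.
\end{equation}
Define
$$
\sigma_{n,i}:=r_{n,i}^{-1}\,\mu_n\res\big(G_n\cap B_{4r_{n,i}}(x_{n,i})\big).
$$
By \eqref{vit} and \eqref{balls}, the sum of the masses of these measures is bounded. The same two estimates allow us to differentiate the infinite product $\eta_n$ term by term, by dominated convergence. Each term of the derivative vanishes outside $G_n$. Therefore
\begin{equation}
\label{leib}
|\Div(\eta_nfP_n\mu_n)|\le\eta_n|\Div(fP_n\mu_n)|+C|\nabla\chi|\,\mu_n\res G_n+C\sum_i\sigma_{n,i}.
\end{equation}
This holds for $f=1$. If $p=2$, it also holds when $f$ is an entry of $\nu_n\otimes\nu_n$.

Pass to a subsequence along which the varifolds $\eta_nV_n$ converge. Their limit is dominated by $V$, so it equals $\eta V$ for some weight $\eta$. Let $g_n,E_n,Q_{n,s},\dots$ be the objects of Section \ref{aux} associated with $(V_n,\eta_n)$, and let $g,E,Q_s,\dots$ be those associated with $(V,\eta)$. Then $\tmu_n\rightharpoonup\tmu$ and $T_n\rightharpoonup T$. Consequently $g_n\to g$ in $L^1_{\rm loc}$, and $Q_{n,s}\to Q_s$ uniformly for each fixed $s$.

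\begin{lemma}
\label{lemA}
If $p<2$, then $E_n\to E$ in $L^p$ and $\sup_{0<s\le1}\|Q_s^{1/2}\|_p<\infty$.
\end{lemma}

\begin{proof}
The measure $\tmu_n$ is concentrated on $G_n$. By Lemma \ref{growth}, $\tmu_n(B_t(x))\le Ct^{m-\alpha}$ for every ball. Hence, for $s\le2$,
$$
|g_{n,s}(x)|\le C\int(s+|x-y|)^{-m}\,d\tmu_n(y)\le Cs^{-\alpha}.
$$
By \eqref{leib} we have $|\tilde h_n|(\R^N)\le C$. Thus \eqref{id} gives
$$
\|E_{n,s}\|_2+\|Q_{n,s}^{1/2}\|_2\le Cs^{-\alpha/2}.
$$

The Newtonian potential of $\rho_s-\rho_{2s}$ vanishes outside $B_{2s}$, because this function is radial and has zero mean. It follows that
$$
|E_{n,s}-E_{n,2s}|(x)\le Cs^{-N}\mu_n(B_{2s}(x)).
$$
The function $Q_{n,s}^{1/2}\le\tmu_{n,s}$ satisfies the same bound. Lemma \ref{interp} therefore gives, for $s\le1$,
$$
\|E_{n,s}-E_{n,2s}\|_p+\|Q_{n,s}^{1/2}\|_p\le Cs^{\alpha/2}.
$$
Summing over dyadic scales, we get $\|E_n-E_{n,s}\|_p\le Cs^{\alpha/2}$, uniformly in $n$. For fixed $s$ we have $E_{n,s}\to E_s$ pointwise and $|E_{n,s}(x)|\le C_s(1+|x|)^{-N}$. Both claims follow.
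\end{proof}

\begin{lemma}
\label{lemB}
If $p=2$, then $E_n\to E$ in $L^2$ and $\sup_{0<s\le1}\|Q_s^{1/2}\|_2<\infty$.
\end{lemma}

\begin{proof}
We omit the index $n$ in the estimates, which are all uniform in $n$. Put $\sigma_0:=(1+a)\mu\res G$ and $\sigma:=\sigma_0+\sum_{i\ge1}\sigma_i$. We first show that, for some $\delta\in(0,1)$,
\begin{equation}
\label{ener}
\iint|x-y|^{2-N-\delta}\,d\sigma(x)\,d\sigma(y)\le C .
\end{equation}

Let $x\in G$ and $0<t\le d$. H\"older's inequality and Lemma \ref{growth} give
$$
\sigma_0(B_t(x))\le Ct^{N-2+\delta_1},\qquad\delta_1:=1-\frac{1+\alpha}q>0 .
$$
The balls $B_{r_i}(x_i)$ are disjoint. So, for each dyadic size $r_i\ge t$, only boundedly many of the balls $B_{4r_i}(x_i)$ meet $B_t(x)$. Hence
$$
\sum_{r_i\ge\ell}\sigma_i(B_t(x))\le C\,\frac{t^m}\ell\qquad\text{for every }\ell\ge t .
$$
If $r_i<t$ and $B_{4r_i}(x_i)$ meets $B_t(x)$, then $B_{r_i}(x_i)\subseteq B_{6t}(x)$. Also $\sigma_i(\R^N)\le Cr_i^{N-2}=Cr_i^{\kappa+\alpha}$. By \eqref{vit},
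$$
\sum_{r_i<t}\sigma_i(B_t(x))\le Ct^\alpha\,\mm(B_{6t}(x))\le Ct^{N-2}.
$$
In particular $\sigma(B_t(x))\le Ct^{N-2}$.

Now split $\sigma=\sigma'+\sigma''$, where $\sigma'':=\sum_{r_i<\sqrt t}\sigma_i$. Then $\sigma''(\R^N)\le Ct^{\alpha/2}$ and $\sigma'(B_t(x))\le Ct^{N-2+\min\{\delta_1,1/2\}}$. Therefore
$$
\int\sigma(B_t(x))\,d\sigma(x)=\int\sigma'(B_t(x))\,d\sigma(x)+\int\sigma(B_t(x))\,d\sigma''(x)\le Ct^{N-2+2\delta},
$$
where $2\delta:=\min\{\delta_1,\alpha/2\}$. This proves \eqref{ener}.

We have $\Div E=\tilde h$. Moreover,
$$
\partial_jE_{ik}-\partial_kE_{ij}=\partial_kT_{ij}-\partial_jT_{ik}
=\big(\Div(\nu_i\nu_jP\tmu)\big)_k-\big(\Div(\nu_i\nu_kP\tmu)\big)_j,
$$
since the terms of fourth order in $\nu$ cancel. By \eqref{leib}, the divergence and the curl of each row of $E$ are measures bounded by $C\sigma$. By \eqref{ener}, each such measure $c$ satisfies $\int|\xi|^{\delta-2}|\hat c(\xi)|^2d\xi\le C$. Hence
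$$
\int|\xi|^\delta\,|\widehat{E_n}(\xi)|^2\,d\xi\le C .
$$
The Fourier transforms $\widehat{E_n}=\widehat{\tmu_n}\,\xi\otimes\xi/|\xi|^2-\widehat{T_n}$ are uniformly bounded, and they converge pointwise to $\widehat E$. It follows that $E_n\to E$ in $L^2$.

Finally, \eqref{id} and Lemma \ref{conv} give
$$
\int Q_{n,s}\le C\int(1+I_n)\,(\sigma_n*\rho_s)\,dx
\le C+C\,\|E_n\|_2\,\big\||\cdot|^{1-N}*\sigma_n\big\|_2 .
$$
The square of the last norm is a constant multiple of $\iint|x-y|^{2-N}d\sigma_nd\sigma_n$, which is bounded by \eqref{ener}. We conclude by letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
Put $Y_n:=W^{1,p}(\Om\setminus K_n)$.

Let $u$ be a weak limit as in (M1). By \eqref{amb}, $\hs^m(J_u\cap O)\le\mu(\overline O)$ for every bounded open set $O\subseteq\Om$. Let $O$ shrink to a compact subset of $J_u\setminus K$. This shows that $\hs^m(J_u\setminus K)=0$, and (M1) follows.

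For (M2) we may assume $\Om=\R^N$. Otherwise we extend $u$ by zero and superpose $\partial\Om$ on all the cracks. This preserves the hypotheses, and the approximating functions can then be restricted to $\Om$.

By density we may assume that $|u|\le1$ and that $u$ has compact support. If $p=2$, we may also assume $\supp u\cap\Gamma=\emptyset$. Indeed, we can multiply $u$ by $1-\varphi$, where $0\le\varphi\le1$, $\varphi=1$ near $\Gamma$, and $\|\varphi\|_{H^1}$ is small. We then choose $\chi=1$ in a neighborhood of $\supp u$.

Pass to a subsequence along which $\dist(u,Y_n)$ converges to its upper limit. Fix $\Lambda$ and construct the weights as above. Order the radii $r_{n,i}$ decreasingly in $i$, adding radii equal to zero if necessary. Along a further subsequence, $\eta_nV_n\to\eta V$, and $x_{n,i}\to x_i$, $r_{n,i}\to r_i$ for every $i$. By Fatou's lemma, $\sum_ir_i^\kappa\le C_1/\Lambda$.

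For $r_i>0$ let $\varphi_i$ be the standard Lipschitz cutoff, equal to $1$ on $B_{5r_i}(x_i)$ and to $0$ outside $B_{6r_i}(x_i)$. Put $\varphi:=\sup_i\varphi_i$ and $v:=(1-\varphi)u$. Since $N-p>\kappa$,
$$
|\{\varphi>0\}|+\int|\nabla\varphi|^p\le C(N)\sum_ir_i^{N-p}\le\frac{C(N)C_1}\Lambda .
$$
Hence $v\in W^{1,p}(\R^N\setminus K)$ and $\|u-v\|\le\varepsilon(\Lambda)$. Here $\varepsilon(\Lambda)\to0$ as $\Lambda\to\infty$, and $\varepsilon(\Lambda)$ does not depend on the subsequence.

We check that $v$ satisfies \eqref{lam}. Let $O_s:=\{\dist(\cdot,\supp v)<s\}$, with $s$ so small that $\chi=1$ on $O_s$. By \eqref{vit} and the ordering of the radii, there is $i_0$ such that $r_{n,i}\le2s$ for all $i>i_0$ and all $n$. Consider $i\le i_0$ and $n$ large. If $r_i\le s$, then $r_{n,i}\le2s$. If $r_i>s$, then $B_{4r_{n,i}}(x_{n,i})$ does not meet $O_s$, because $v=0$ on $B_{5r_i}(x_i)$. By \eqref{balls},
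$$
\lambda(O_s)\le\liminf_n\int_{O_s}(1-\eta_n)\,d\mu_n\le C\liminf_n\sum_{r_{n,i}\le2s}r_{n,i}^{\kappa+1}\le Cs .
$$

By Lemma \ref{lemA} or Lemma \ref{lemB}, Proposition \ref{dens} applies. So $v$ is a weak limit of functions $F(\cdot,g)$ with $F\in\mathcal C$. For each such $F$ we have $F(\cdot,g_n)\in Y_n$. Moreover $F(\cdot,g_n)\to F(\cdot,g)$ in norm, by \eqref{chain}, because $g_n\to g$ in $L^1_{\rm loc}$ and $E_n\to E$ in $L^p$. The functions whose distance from $Y_n$ tends to zero form a weakly closed set. Hence $\dist(v,Y_n)\to0$ along our subsequence.

It follows that $\limsup_n\dist(u,Y_n)\le\varepsilon(\Lambda)$ for the original sequence. Letting $\Lambda\to\infty$ proves (M2).
\end{proof}

For $f\in L^{p'}(\Om)$, let $u_V$ be the solution of the Neumann problem with crack $V$. This is the minimizer of $\frac1p\int_\Om(|\nabla v|^p+|v|^p)-\int_\Om fv$ in $W^{1,p}(\Om\setminus K)$.

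\begin{corollary}
\label{corstab}
Under the hypotheses of Theorem \ref{thA}, or those of Theorem \ref{thB} with $p=2$, we have $(u_{V_n},\nabla u_{V_n})\to(u_V,\nabla u_V)$ strongly in $L^p(\Om;\R^{N+1})$.
\end{corollary}

\begin{proof}
The sequence is bounded. By (M1) every weak limit point is admissible for $K$, and by (M2) it is a minimizer, so it equals $u_V$. Testing the equations with the solutions gives
$$
\int_\Om|\nabla u_{V_n}|^p+|u_{V_n}|^p=\int_\Om fu_{V_n}\to\int_\Om fu_V=\int_\Om|\nabla u_V|^p+|u_V|^p .
$$
Uniform convexity now gives strong convergence.
\end{proof}

In three dimensions the result can be stated without varifolds.

\begin{corollary}
\label{cor3}
Let $q\ge2$. Let each $K_n$ be a finite union of compact $C^2$ surfaces $S_{n,j}$ with piecewise $C^1$ boundary, all contained in a fixed ball of $\R^3$. The surfaces may intersect in any way. Assume that
$$
\sup_n\sum_j\Big(\hs^2(S_{n,j})+\int_{S_{n,j}}|A|^q\,d\hs^2+\hs^1(\partial S_{n,j})\Big)<\infty,
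$$
and that the number of connected components of $\Gamma_n:=\bigcup_j\partial S_{n,j}$ is bounded. If $K_n\to K$ in the Hausdorff metric, then $W^{1,p}(\Om\setminus K_n)$ converges to $W^{1,p}(\Om\setminus K)$ in the sense of Mosco for every $1<p\le2$.

For $1<q<2$ the same holds along a subsequence, with $K$ given by the varifold limit.
\end{corollary}

\begin{proof}
Let $\theta_n(x)$ be the number of surfaces through $x$. Along a subsequence, $V_n\to V=(K',\theta)$ and $\Gamma_n\to\Gamma$ in the Hausdorff metric. By Go\l\k{a}b's theorem for sets with boundedly many components (see \cite{DT}), $\hs^1(\Gamma)<\infty$. So $\Gamma$ has zero capacity \cite[\S4.7.2]{EG}. Theorems \ref{thA} and \ref{thB} give Mosco convergence to $W^{1,p}(\Om\setminus K')$.

It remains to show that $K'=K$ up to an $\hs^2$-null set when $q\ge2$. Clearly $\mu$ is supported in $K$. Let $H_n$ be the mean curvature of $V_n$. We may assume that $|H_n|^2\mu_n$ converges to a finite measure $\gamma$. If $x_n\in K_n$ and $B_r(x_n)$ does not meet $\Gamma_n$, Simon's inequality \cite[(1.3)]{Si2} gives
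$$
1\le C\Big(r^{-2}\mu_n(B_r(x_n))+\int_{B_r(x_n)}|H_n|^2\,d\mu_n\Big).
$$
Hence $\mu$ has positive lower density at every point of $K\setminus\Gamma$ which is not an atom of $\gamma$. It follows that $\hs^2\res K\ll\mu$, that is, $\hs^2(K\setminus K')=0$. The limit space is thus independent of the subsequence.
\end{proof}

\begin{corollary}
\label{coropt}
Let $\Om$ be bounded, and let $J$ be continuous and bounded below on $L^p(\Om;\R^{N+1})$.
\begin{itemize}
\item[(a)] If $1<p<2$, then $J(u_V,\nabla u_V)+\F(V)$ attains its minimum among the cracks contained in $\overline\Om$.
\item[(b)] If $N=3$, $p=2$ and $q>1$, then
$$
J(u_V,\nabla u_V)+\F(V)+\A_q(V,\R^3\setminus\Gamma)+\hs^1(\Gamma)
$$
attains its minimum among the cracks $V$ in $\overline\Om$ and the compact sets $\Gamma\subseteq\overline\Om$ with at most a given number of components.
\end{itemize}
\end{corollary}

\begin{proof}
Along a minimizing sequence we may assume that $V_n\to V$ and, in case (b), that $\Gamma_n\to\Gamma$ with $\hs^1(\Gamma)<\infty$. The first term converges by Corollary \ref{corstab}. The other terms are lower semicontinuous.
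\end{proof}

\begin{remark}
A Lipschitz hypersurface need not have finite first variation, so our hypotheses and those of \cite{G,MR,FR} are not comparable. They can however be combined. Condition (M2) is local, and it is not affected by compact sets of zero $p$-capacity. It is also preserved by changes of variables, in the following sense.

Let $\Phi_n\to\Phi$ be uniformly bi-Lipschitz maps. Suppose that the compact sets $K_n=\Phi_n(K_n')$ converge in the Hausdorff metric to $K=\Phi(K')$, with $|K|=0$. Let $v_n\in W^{1,p}(\R^N\setminus K_n')$ converge in norm to $u\circ\Phi$. Then $w_n:=v_n\circ\Phi_n^{-1}$ converges to $u$ in $L^p$, and $|\nabla w_n|^p$ is equi-integrable. Take a cutoff $\varphi$ which vanishes near $K$ and equals $1$ outside a small neighborhood of $K$. For large $n$, the function $\varphi u+(1-\varphi)w_n$ belongs to $W^{1,p}(\R^N\setminus K_n)$ and is close to $u$ in norm.

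In \cite{G}, away from a set of finite $\hs^{N-2}$ measure, the local model $K_n'$ is a hyperplane. It may now be any sequence of closed cracks with closed limit which satisfies the hypotheses of Theorem \ref{thA} or Theorem \ref{thB}.
\end{remark}

\section{Non-stability examples}
\label{exam}

Example 1 of \cite{G} consists of two flat pieces separated by a gap whose width tends to zero. It satisfies the hypotheses of Theorem \ref{thB}, and it is unstable for every $p>2$. The remaining restrictions are tested on variants of the Neumann sieve \cite{Mu}.

Let $1<p\le2$. Divide the unit cube $D$ of the hyperplane $\{x_N=0\}$ into cubes of side $d=1/n$, and let $c$ range over their centers. Define $\tau\ll d$ by $\tau^{N-p}=d^{N-1}$, and consider the disjoint double cones
$$
\Sigma_c:=\big\{|x'-c|<\tfrac14(\tau+|x_N|),\ |x_N|<d\big\}.
$$
We claim that (M2) fails if $K_n\subset\{|x_N|<d/2\}$ avoids all the sets $\Sigma_c$ and the limit crack is $D$.

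Let $v\in W^{1,p}(\R^N\setminus K_n)$, and let $v_c^\pm$ be the means of $v$ on the two bases of $\Sigma_c$. Integrate along the curves $t\mapsto(c+\frac14(\tau+|t|)\xi,t)$, $|\xi|<1$, and use H\"older's inequality. This gives
$$
d^{N-1}|v_c^+-v_c^-|^p=\tau^{N-p}|v_c^+-v_c^-|^p\le C\int_{\Sigma_c}|\nabla v|^p .
$$
Choose $u\in W^{1,p}(\R^N\setminus D)$ equal to $1$ just above, and to $0$ just below, a smaller cube $D'\Subset D$. Suppose that $v_n\in W^{1,p}(\R^N\setminus K_n)$ converges to $u$ in norm. Sum the inequality over the cubes contained in $D'$. The right side tends to $0$. The left side does not, because the traces of $v_n$ on $D'\times\{d\}$ and $D'\times\{-d\}$ tend in $L^p$ to $1$ and $0$. This proves the claim.

\medskip\noindent
EXAMPLE 1. Let $K_n$ be obtained from $D$ by removing the discs of radius $\tau$ centered at the points $c$. The area is bounded, and
$$
|h_n|(\R^N)\le C(1+d^{1-N}\tau^{N-2})=C(1+\tau^{p-2}).
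$$
For $p<2$, this shows that the bound on the first variation cannot be dropped from Theorem \ref{thA}. For $p=2$ the first variation is bounded, so Theorem \ref{thA} is false for $p=2$. Since these cracks are flat, the example also shows that Theorem \ref{thB} needs an assumption on the set $\Gamma$ where the fronts accumulate.

\medskip\noindent
EXAMPLE 2. Let $N=3$ and $p=2$, so that $\tau=d^2$. Let $\phi:[0,\infty)\to[0,1]$ be smooth, with $\phi=1$ on $[0,\frac14]$ and $\phi=0$ on $[\frac13,\infty)$. Let $r(x')$ be the distance from $x'$ to the nearest center. For $8\tau\le\ell\le d$ put
$$
w(r):=\int_\tau^r\frac{\tau\,\phi(t/\ell)}{\sqrt{t^2-\tau^2}}\,dt,\qquad
K_n:=\{x'\in D,\ r(x')\ge\tau,\ |x_3|=w(r(x'))\}.
$$
This is a smooth surface made of two sheets joined by necks. It imitates Lawson's doubly periodic surfaces of constant mean curvature \cite{La}. It is a catenoid for $r\le\ell/4$ and is flat for $r\ge\ell/3$. In between, $|A|\le C\tau/\ell^2$.

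The boundary of $K_n$ consists of two squares which converge to $\Gamma=\partial D$, a set of zero capacity. The varifold limit is $D$ with multiplicity two. On $K_n$ we have $r\ge\tau\cosh(x_3/\tau)\ge\frac12(\tau+|x_3|)$. So $K_n$ avoids the cones $\Sigma_c$, and the Neumann problems for the Laplacian are not stable.

If $\ell=8\tau$, then $\int_{K_n}|A|\le Cd^{-2}\tau=C$. Hence Theorem \ref{thB} is false for $q=1$. If $\ell=d$, the mean curvature of $K_n$ is uniformly bounded. Hence the second fundamental form cannot be replaced by the mean curvature in Theorem \ref{thB}, even for $q=\infty$.

\begin{thebibliography}{99}

\bibitem{Al} W.~K. Allard, On the first variation of a varifold, {\it Ann. of Math.} {\bf 95} (1972), 417--491.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, {\it Functions of Bounded Variation and Free Discontinuity Problems}, Clarendon Press, Oxford, 2000.

\bibitem{BV} D. Bucur, N. Varchon, Boundary variation for a Neumann problem, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 29} (2000), 807--821.

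\bibitem{CD} A. Chambolle, F. Doveri, Continuity of Neumann linear elliptic problems on varying two-dimensional bounded open sets, {\it Comm. Partial Differential Equations} {\bf 22} (1997), 811--840.

\bibitem{Co} G. Cortesani, Asymptotic behaviour of a sequence of Neumann problems, {\it Comm. Partial Differential Equations} {\bf 22} (1997), 1691--1729.

\bibitem{DEP} G. Dal Maso, F. Ebobisse, M. Ponsiglione, A stability result for nonlinear Neumann problems under boundary variations, {\it J. Math. Pures Appl.} {\bf 82} (2003), 503--532.

\bibitem{DFT} G. Dal Maso, G.~A. Francfort, R. Toader, Quasistatic crack growth in nonlinear elasticity, {\it Arch. Ration. Mech. Anal.} {\bf 176} (2005), 165--225.

\bibitem{DFZ} G. Dal Maso, G. Franzina, D. Zucco, Transmission conditions obtained by homogenisation, {\it Nonlinear Anal.} {\bf 177} (2018), 361--386.

\bibitem{DT} G. Dal Maso, R. Toader, A model for the quasi-static growth of brittle fractures: existence and approximation results, {\it Arch. Ration. Mech. Anal.} {\bf 162} (2002), 101--135.

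\bibitem{EG} L.~C. Evans, R.~F. Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem{FR} M. Fornoni, L. Rondi, Mosco convergence of Sobolev spaces and Sobolev inequalities for nonsmooth domains, arXiv:2203.04004.

\bibitem{G} A. Giacomini, A stability result for Neumann problems in dimension $N\ge3$, arXiv:math/0205075.

\bibitem{GMMM} M. Giaquinta, P.~M. Mariano, G. Modica, D. Mucci, Ground states of simple bodies that may undergo brittle fractures, {\it Physica D} {\bf 239} (2010), 1485--1502.

\bibitem{Hu} J.~E. Hutchinson, Second fundamental form for varifolds and the existence of surfaces minimising curvature, {\it Indiana Univ. Math. J.} {\bf 35} (1986), 45--71.

\bibitem{La} H.~B. Lawson, Complete minimal surfaces in $S^3$, {\it Ann. of Math.} {\bf 92} (1970), 335--374.

\bibitem{Ma} C. Mantegazza, Curvature varifolds with boundary, {\it J. Differential Geom.} {\bf 43} (1996), 807--843.

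\bibitem{MR} G. Menegatti, L. Rondi, Stability for the acoustic scattering problem for sound-hard scatterers, {\it Inverse Probl. Imaging} {\bf 7} (2013), 1307--1329.

\bibitem{Mu} F. Murat, The Neumann sieve, in {\it Nonlinear Variational Problems (Isola d'Elba, 1983)}, Pitman, Boston, 1985, 24--32.

\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 35} (2018), 1209--1234.

\bibitem{Si} L. Simon, {\it Lectures on Geometric Measure Theory}, Australian National University, Canberra, 1983.

\bibitem{Si2} L. Simon, Existence of surfaces minimizing the Willmore functional, {\it Comm. Anal. Geom.} {\bf 1} (1993), 281--326.

\end{thebibliography}

\end{document}
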